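\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}

\title{Absolute continuity of stationary measures on $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

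\begin{abstract}
We prove that the stationary measure of a finitely supported random walk on the affine group of a $p$-adic field is absolutely continuous whenever the entropy exceeds the rate of contraction, provided that one multiplier generates the field and avoids a set of Hausdorff dimension zero. The exceptional set is independent of the weights and of the translations, exact overlaps are allowed, and the maps need only contract on average. For all uniformizers outside such a set, this answers a question of Bj\"orklund, Hartman and Oppelmayer in characteristic zero, apart from the critical case. Along the way we show that a class of random $p$-adic convolutions has full dimension, with no separation assumption.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Stationary measures on $p$-adic fields}

Let $K$ be a finite extension of $\Q_p$, with the absolute value normalized so that multiplication by $a$ scales Haar measure by $|a|$. Given maps $g_i(y)=a_iy+b_i$, with $a_i\in K^\times$ and $b_i\in K$, and positive weights $w_i$ adding up to $1$, consider the measure $\mu=\sum_{i=1}^k w_i\delta_{g_i}$ on the affine group of $K$. We call the $a_i$ the \emph{multipliers} of $\mu$. Its contraction rate and its entropy are
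\[
\chi=-\sum_{i=1}^k w_i\log|a_i|,\qquad h=\lim_{n\to\infty}\frac1n H(\mu^{*n}).
\]
We always assume that $\chi>0$. There is then a unique Borel probability measure $\nu$ on $K$ such that
\[
\nu=\sum_{i=1}^k w_i\,g_i\nu .
\]
If all the maps contract, $\nu$ is a self-similar measure. In general it is the harmonic measure of the random walk driven by $\mu$; measures of this kind describe the Poisson boundary of the affine group of the rationals \cite{Brofferio}. A counting argument shows that $\nu$ is singular if $h<\chi$. The problem we address is whether $\nu$ is absolutely continuous with respect to Haar measure when $h>\chi$.

On the real line this problem has a long history. Solomyak \cite{Solomyak} proved absolute continuity of almost all Bernoulli convolutions with ratio in $(1/2,1)$, and Shmerkin \cite{Shmerkin}, using the work of Hochman \cite{Hochman}, reduced the exceptional set to Hausdorff dimension zero. Saglietti, Shmerkin and Solomyak \cite{SSS} treated unequal contraction ratios, outside a Lebesgue null set that depends on the weights and the translations; see \cite{KO,SolomyakSpiewak} for related families and for the plane. Very recently, the formula $\dim\nu=\min(1,h/\chi)$ was established for all real self-similar measures by OpenAI \cite{OpenAI} and, independently, by Kittle and Kogler. The absolute continuity of Bernoulli convolutions with algebraic, non-Salem parameter has also been settled; we refer to \cite{CFMZ1,CFMZ2} for this result and for an account of the concurrent work. Some exceptions are unavoidable, as shown by Simon and V\'ag\'o \cite{SimonVago}.

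Over $p$-adic fields, the results we know of rely on special structure. Tao's fine scale mixing estimate for the Collatz map \cite[Proposition 1.14]{Tao} implies absolute continuity for the maps $y/2$ and $(3y+1)/2$ on $\Q_3$ with equal weights. Bj\"orklund, Hartman and Oppelmayer \cite[\S1.5]{BHO} studied local fields with prime residue field and, for a uniformizer $\varpi$, the group
\[
\Gamma_\varpi=\{y\mapsto \varpi^my+b:\ m\in\Z,\ b\in\Z[\varpi,\varpi^{-1}]\}.
\]
They proved that $\nu$ is absolutely continuous when $\mu$ is \emph{absorbing}. This is an exact equidistribution condition, which makes $\nu$ invariant under translation by the ring of integers. They asked to what extent absolute continuity depends on it.

Our main result says that, for all but very few multipliers, what matters is the inequality between $h$ and $\chi$. We say that $x\in K$ \emph{generates} $K$ if $\Q_p(x)=K$.

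\begin{theorem}\label{thm:main}
Let $K$ be a finite extension of $\Q_p$ and let $G$ be a countable subgroup of $K^\times$. There is a set $E\subset K^\times$ of zero Hausdorff dimension with the following property. Let $\lambda\in K^\times\setminus E$, and let $\mu$ be any finitely supported probability measure on the affine group of $K$, with $\chi>0$, whose multipliers belong to $G\lambda^{\Z}$. Assume that some product of the multipliers lies outside $G$ and generates $K$. Then $\nu$ is absolutely continuous if $h>\chi$, and singular if $h<\chi$.
\end{theorem}

For $K=\Q_p$, the assumption only says that the multipliers are not all in $G$. For larger fields, some assumption is needed to prevent $\nu$ from living on a subfield. The translations are arbitrary elements of $K$, and $E$ depends on nothing but $K$ and $G$. The set $E$ cannot be taken empty; see \S\ref{subsec:example}.

The choice $G=\{1\}$ gives the following answer to the question from \cite{BHO}.

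\begin{corollary}\label{cor:BHO}
Suppose that the residue field of $K$ has $p$ elements. For all uniformizers $\varpi$ outside a set of zero Hausdorff dimension, the following holds. If $\mu$ is finitely supported, generates $\Gamma_\varpi$ as a semigroup, and has $\chi>0$, then $\nu$ is absolutely continuous if $h>\chi$, and singular if $h<\chi$.
\end{corollary}

As an illustration, let $\varpi$ be transcendental and non-exceptional. Suppose that all maps in the support of $\mu$ have exponent $m\le 1$ and that, conditionally on $m=1$, the translation is an integer with law $\kappa$. Absorption would force $\kappa$ to be exactly equidistributed modulo $p$. We will see that the open condition $H(\kappa)>\log p$ is enough for absolute continuity.

Letting all the multipliers vary, we also obtain the $p$-adic counterpart of the main theorem of \cite{SSS}, with one null set for all weights and translations.

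\begin{corollary}\label{cor:ae}
For each $k\ge2$ there is a Haar null set $\mathcal N\subset (K^\times)^k$ such that, if $(a_1,\ldots,a_k)\notin\mathcal N$, then $\nu$ is absolutely continuous for all translations and weights for which $h>\chi>0$.
\end{corollary}

For fixed distinct translations and almost all multipliers, different words of the same length give different maps, so that $h=-\sum_i w_i\log w_i$.

We do not treat the critical case $h=\chi$ or fields of positive characteristic, and our method does not decide whether a given algebraic number is a non-exceptional parameter.

\subsection{Outline of proof}

The measure $\nu$ is the law of the series $\sum_n a_{i_1}\cdots a_{i_{n-1}}b_{i_n}$, whose terms are not independent. Cut the sequence $(i_n)$ into blocks of length $r$, and reveal how often each letter occurs in each block. This fixes the multiplier of every block, so the conditional law is an infinite convolution. The entropy lost is only $O(\log r)$ per block. This disintegration is due to \cite{GSSY,SSS}. Following \cite{Shmerkin,SSS}, we write the conditional law as the convolution of a measure of full dimension and a measure with power Fourier decay. The second factor is produced by rare blocks of one special kind.

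For the first factor we need a replacement for Hochman's theorem. We measure how predictable a digit of a random element of $K$ is from the digits before it, by a quantity that is submultiplicative under independent sums. When $h>\chi$, a block of $n$ steps has more entropy than fits into the digits down to its own scale. The excess shows up at deeper digits, possibly extremely deep ones, and each time it does it makes a digit less predictable. Placing blocks at the right distances before a given digit, we collect all these gains. Entropy growth under convolution is the theme of \cite{Hochman}. The two devices that let us dispense with separation, namely comparing independent copies with their sum and matching disjoint blocks to the scales at which they branch, follow ideas from the real case \cite{OpenAI}.

For the second factor we use a version of the argument of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane}. The special blocks are designed so that the Fourier phases at a single one of them already determine the parameter with high precision. It is then enough to look at one special block in every stretch of about $M$ steps. The multipliers between such observations carry only $O(\log M)$ bits each, so we can afford a union bound over all of them. This is why the exceptional set does not depend on the weights.

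\subsection{A class of random convolutions}

A \emph{model} $\Sigma$ consists of a finite set $I$ of labels, a probability vector on $I$ with positive entries and, for each $\iota\in I$, a multiplier $\alpha_\iota\in K^\times$ and a finitely supported probability measure $\sigma_\iota$ on $K$. Let $\om=(\om_n)_{n\ge1}$ be a sequence of independent labels, with law $\PP$ and expectation $\EE$. Write $A_n=\alpha_{\om_1}\cdots\alpha_{\om_n}$ and $A_0=1$. We require that
\[
\chi(\Sigma):=-\EE\log|A_1|>0 .
\]
Given $\om$, let $Z_1,Z_2,\ldots$ be independent, with $Z_n$ distributed according to $\sigma_{\om_n}$, and put
\[
Y_n^\om=\sum_{j=1}^nA_{j-1}Z_j,\qquad X^\om=\sum_{j=1}^\infty A_{j-1}Z_j .
\]
The series converges for $\PP$-almost all $\om$, and we denote the law of $X^\om$ by $\eta^\om$. The entropy of the model is
\[
h(\Sigma)=\liminf_{n\to\infty}\frac1n\,\EE\,H(Y_n^\om).
\]
A finite measure on $K$ is \emph{$s$-Frostman} if the mass of each ball of Haar measure $t$ is $O(t^s)$.

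\begin{theorem}\label{thm:dim}
Let $\Sigma$ be a model in which one of the multipliers generates $K$, and suppose that $h(\Sigma)>\chi(\Sigma)$. Then for every $0<s<1$ and $\PP$-almost all $\om$, the measure $\eta^\om$ is an increasing limit of $s$-Frostman measures.
\end{theorem}

There are no exceptional parameters in this statement. It is proved in Section \ref{sec:dim}. Section \ref{sec:EK}, which is independent of it, contains the Erd\H{o}s--Kahane argument. The two are combined in Section \ref{sec:ac}.

\section{Notation}

Let $D=[K:\Q_p]$. We write $\cO$ for the ring of integers of $K$, $\fp$ for its maximal ideal, $q=\#(\cO/\fp)$, and $v:K^\times\to\Z$ for the valuation, so that $|y|=q^{-v(y)}$. Balls are cosets $y+\fp^j$, and they have Haar measure $q^{-j}$. Hausdorff dimension refers to the metric $|y-y'|$. Recall that there are only finitely many fields between $\Q_p$ and $K$.

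Fix a $\Q_p$-linear map $\tr:K\to\Q_p$ such that $\cO$ is the largest ball around $0$ that is mapped into $\Z_p$. (Compose the trace with multiplication by a suitable constant.) The bilinear form $\tr(yz)$ is non-degenerate. Let $\theta(y)$ be the unique element of $\Z[1/p]\cap[-\frac12,\frac12)$ congruent to $\tr(y)$ modulo $\Z_p$, and set $\psi(y)=e^{2\pi i\theta(y)}$. Then $\psi$ is a character of $K$, and the annihilator of $\fp^j$ under the pairing $\psi(\xi y)$ is $\fp^{-j}$. The Fourier transform of a measure $\eta$ is $\widehat\eta(\xi)=\int\psi(\xi y)\,d\eta(y)$.

Entropy is computed with natural logarithms. The symbols $\PP,\EE$ refer to the labels of a model, and $\bP,\bE$ to all other sources of randomness. We denote the shift on label sequences by $T$, and we write
\[
V_n=v(A_n),\qquad \gamma=\EE V_1=\chi(\Sigma)/\log q .
\]
Given $\om$, we have
\begin{equation}\label{eq:selfsim}
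X^\om=Y_n^\om+A_nX^{T^n\om},
\end{equation}
where the last variable is formed from $Z_{n+1},Z_{n+2},\ldots$ and is independent of $Y_n^\om$.

\section{Full dimension without separation}\label{sec:dim}

Throughout this section $\Sigma$ is as in Theorem \ref{thm:dim}, and $\iota_0$ is a label whose multiplier $\alpha=\alpha_{\iota_0}$ generates $K$. Let $L\ge1$ be an integer such that $-L\le v(\alpha_\iota)\le L$ for all $\iota$. Choose an integer $R_0\ge0$ such that all $\sigma_\iota$ are supported in $\fp^{-R_0}$, and put
\[
R(\om)=R_0+\max_{n\ge0}(-V_n).
\]
Then $X^\om$ and all the $Y_n^\om$ lie in $\fp^{-R(\om)}$. As $V_n$ is a random walk with bounded steps and positive drift, Hoeffding's inequality gives $\EE R<\infty$.

The map $z\mapsto(\tr(\alpha^sz))_{0\le s<D}$ is a linear isomorphism from $K$ to $\Q_p^D$. Hence there is an integer $d_0\ge0$ such that
\begin{equation}\label{eq:span}
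|z|>q^{d_0}\quad\Longrightarrow\quad \psi(\alpha^sz)\neq1\ \text{ for some }0\le s<D .
\end{equation}
We set $d=d_0+DL$.

\subsection{Conditional Fourier coefficients}

For a random variable $X$ with values in $K$ and $\xi\in K^\times$, define
\[
\beta(X;\xi)=\bE\,\Bigl|\,\bE\bigl[\psi(\xi X)\ \big|\ \xi X \bmod \fp^{-d}\bigr]\Bigr|\in[0,1].
\]
Given a random variable $Y$ and $\ell\in\Z$, let $Y'$ be a copy of $Y$ that is conditionally independent of it given $Y\bmod\fp^\ell$. Thus $Y-Y'\in\fp^\ell$. We call
\[
u_\ell(Y)=\bP\bigl(v(Y-Y')=\ell\bigr)
\]
the \emph{branching probability} of $Y$ at level $\ell$.

\begin{lemma}\label{lem:beta}
\begin{enumerate}
\item[(i)] $\beta(aX;\xi)=\beta(X;a\xi)$ for $a\in K^\times$. If $X$ and $Y$ are independent, then $\beta(X+Y;\xi)\le\beta(X;\xi)\beta(Y;\xi)$.
\item[(ii)] There is $c_0=c_0(p,d)>0$ such that, if $q^{\ell+d_0}<|\xi|\le q^{\ell+d_0+L}$, then
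\[
\sum_{s=0}^{D-1}\bigl(1-\beta(Y;\alpha^s\xi)\bigr)\ge c_0\,u_\ell(Y).
\]
\item[(iii)] Let $f_j(y)=q^j\,\bP(X\in y+\fp^j)$. There is a set $\Xi_j$ of at most $q^d$ elements of absolute value $q^j$, not depending on $X$, such that
\[
\|f_j-f_{j-1}\|_{L^1}\le\sum_{\xi\in\Xi_j}\beta(X;\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, conditioning on more information can only increase the expression defining $\beta$. The first claim in (i) is clear. For the second, condition on both $\xi X$ and $\xi Y$ modulo $\fp^{-d}$, and use independence.

For (ii), let $\zeta=\alpha^s\xi$ with $0\le s<D$. Then $|\zeta|\le q^{\ell+d}$, so $Y\bmod\fp^\ell$ determines $\zeta Y\bmod\fp^{-d}$. Therefore
\[
\beta(Y;\zeta)^2\le\bE\,\bigl|\bE[\psi(\zeta Y)\mid Y\bmod\fp^\ell]\bigr|^2=\bE\,\mathrm{Re}\,\psi(\zeta(Y-Y')).
\]
On $\fp^{-d}$ the values of $\psi$ are roots of unity of order dividing $p^d$. With $c_0=\frac12(1-\cos(2\pi p^{-d}))$ we get
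\[
1-\beta(Y;\zeta)\ge\tfrac12\bigl(1-\beta(Y;\zeta)^2\bigr)\ge c_0\,\bP\bigl(\psi(\zeta(Y-Y'))\ne1\bigr).
\]
If $v(Y-Y')=\ell$, then $|\xi(Y-Y')|>q^{d_0}$, and by \eqref{eq:span} the last event occurs for at least one $s$. Summing over $s$ gives (ii).

For (iii), let $B$ be a coset of $\fp^{j-d}$ with $\bP(X\in B)>0$. By orthogonality of characters, for $y\in B$,
\[
f_j(y)=q^{j-d}\,\bP(X\in B)\sum_{\xi\in\fp^{-j}/\fp^{d-j}}\bE\bigl[\psi(\xi(X-y))\mid X\in B\bigr].
\]
The same formula holds for $f_{j-1}$, with the sum restricted to $\fp^{1-j}/\fp^{d-j}$. Let $\Xi_j$ be a set of representatives of the remaining classes. Subtract, integrate over $B$, and sum over $B$.
\end{proof}

\subsection{From entropy to branching}

A digit that branches with small probability $u$ has entropy of order $u\log(1/u)$, so entropy alone does not bound the sum of the branching probabilities from below. The logarithm disappears once the sum of several independent copies is known.

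\begin{lemma}\label{lem:branch}
Let $Y$ take finitely many values in $K$, and let $Y^{(1)},\ldots,Y^{(k)}$ be independent copies of it. For every $\ell_0\in\Z$,
\[
k\bigl(H(Y)-H(Y\bmod\fp^{\ell_0})\bigr)\le H\bigl(Y^{(1)}+\cdots+Y^{(k)}\bigr)+C_k\sum_{\ell\ge\ell_0}u_\ell(Y),
\]
where $C_k=2k(k\log q+1)$.
\end{lemma}

\begin{proof}
We first consider independent random variables $W_1,\ldots,W_k$ with values in $\cO/\fp$. Write $W=(W_1,\ldots,W_k)$, $S=\sum_iW_i$ and $t=\sum_i(1-\max_x\bP(W_i=x))$. We claim that
\begin{equation}\label{eq:digit}
H(W\mid S)\le 2(k\log q+1)\,t .
\end{equation}
This is clear if $t=0$ or $t\ge\frac12$, so let $0<t<\frac12$. After translating, we may assume that $0$ is a most likely value of each $W_i$. Then $\bP(W\ne0)\le t$. If $W\neq0$ and $S=0$, at least two coordinates are non-zero, so this event has probability at most $t^2$. Define sub-probability vectors $Q(\cdot\mid S)$ on $(\cO/\fp)^k$ as follows. If $S\ne0$, every point has mass $q^{-k}$. If $S=0$, the origin has mass $1-t^2$ and every other point has mass $t^2q^{-k}$. By Gibbs' inequality,
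\[
H(W\mid S)\le\bE[-\log Q(W\mid S)]\le tk\log q+t^2\log\frac1{t^2}+\log\frac1{1-t^2}\le t(k\log q+2),
\]
which proves the claim.

Let $\mathcal R_\ell$ be the vector of residues of $Y^{(1)},\ldots,Y^{(k)}$ modulo $\fp^\ell$. For large $\ell$ it determines these variables, so the chain rule gives
\[
kH(Y)\le H(\mathcal R_{\ell_0})+H\Bigl(\sum_iY^{(i)}\Bigr)+\sum_{\ell\ge\ell_0}H\Bigl(\mathcal R_{\ell+1}\ \Big|\ \mathcal R_\ell,\ \sum_iY^{(i)}\Bigr).
\]
Condition on $\mathcal R_\ell$, choose representatives $y_i$ of the residues, and let $W_i$ be the class of $Y^{(i)}-y_i$ in $\fp^\ell/\fp^{\ell+1}\cong\cO/\fp$. The $W_i$ are conditionally independent, they determine $\mathcal R_{\ell+1}$, and their sum is determined by $\sum_iY^{(i)}$. Moreover,
\[
1-\max_x\bP(W_i=x\mid\mathcal R_\ell)\le1-\sum_x\bP(W_i=x\mid\mathcal R_\ell)^2,
\]
and the right-hand side has mean $u_\ell(Y)$. By \eqref{eq:digit}, the $\ell$-th term of the series is at most $C_ku_\ell(Y)$.
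\end{proof}

\subsection{Decay of the conditional coefficients}

For real $j$, let
\[
b(j)=\sup_{|\xi|\ge q^j}\EE\,\beta(X^\om;\xi).
\]
This function is non-increasing, and we denote its limit at infinity by $b(\infty)$.

\begin{proposition}\label{prop:decay}
$b(\infty)=0$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $h(\Sigma)>(\gamma+4\eps)\log q$. Let $n$ be large, and put
\[
\ell_0=\lceil(\gamma+2\eps)n\rceil,\qquad \bar u_\ell=\EE\,u_\ell(Y_n^\om).
\]
Only finitely many $\bar u_\ell$ are non-zero. The constants $c_1,c_2$ below do not depend on $n$.

\emph{Step 1: the total branching is of order $n$.} Since $Y_n^\om\in\fp^{-R(\om)}$, for large $n$ we have
\[
\EE H(Y_n^\om)-\EE H(Y_n^\om\bmod\fp^{\ell_0})\ge\EE H(Y_n^\om)-(\ell_0+\EE R)\log q\ge\eps n\log q .
\]
Let $n_0$ bound the number of atoms of each $\sigma_\iota$. For fixed $\om$, a sum of $k$ copies of $Y_n^\om$ is determined by the number of copies that use each atom at each of the $n$ steps. Its entropy is thus at most $nn_0\log(k+1)$. Fix $k$ such that $k\eps\log q\ge n_0\log(k+1)+1$. Lemma \ref{lem:branch} yields
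\[
\sum_{\ell\ge\ell_0}\bar u_\ell\ge n/C_k .
\]
Keeping one residue class modulo $(n+D+1)L$, we find levels $\ell_1>\cdots>\ell_m\ge\ell_0$ such that
\begin{equation}\label{eq:levels}
\ell_i-\ell_{i+1}\ge(n+D+1)L\quad(1\le i<m),\qquad\sum_{i=1}^m\bar u_{\ell_i}\ge c_1>0 .
\end{equation}

\emph{Step 2: one block for each level.} Fix $\xi$ with $|\xi|>q^{\ell_1+d_0+L}$. Let $\cF_t$ be the $\sigma$-algebra generated by $\om_1,\ldots,\om_t$, and consider the almost surely finite stopping times
\[
\tau_i=\min\{t\ge0:\ |\xi A_t|\le q^{\ell_i+d_0+L}\},\qquad 1\le i\le m .
\]
One step changes $|A_t|$ by a factor of at most $q^L$, so
\begin{equation}\label{eq:overshoot}
q^{\ell_i+d_0}<|\xi A_{\tau_i}|\le q^{\ell_i+d_0+L}.
\end{equation}
For the same reason, \eqref{eq:levels} implies that $\tau_{i+1}>\tau_i+n+D$.

If $\zeta$ lies in the range \eqref{eq:overshoot}, then Lemma \ref{lem:beta}(ii) provides $0\le s<D$ with
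\[
\EE\bigl[1-\beta(Y_n^\om;\alpha^s\zeta)\bigr]\ge c_0\bar u_{\ell_i}/D .
\]
Let $s_i$ be the least such $s$ for $\zeta=\xi A_{\tau_i}$. It is $\cF_{\tau_i}$-measurable. Put $\tau_i'=\tau_i+s_i$ and
\[
F_i=\beta\bigl(Y_n^{T^{\tau_i'}\om};\,\xi A_{\tau_i'}\bigr)\in[0,1].
\]
Given $\cF_{\tau_i}$, the next $s_i$ labels all equal $\iota_0$ with probability at least $\PP(\om_1=\iota_0)^D$. In that case $\xi A_{\tau_i'}=\alpha^{s_i}\xi A_{\tau_i}$, and the $n$ labels that follow are independent of the earlier ones. Hence
\[
\EE[F_i\mid\cF_{\tau_i}]\le1-c_2\bar u_{\ell_i},\qquad c_2=c_0\,\PP(\om_1=\iota_0)^D/D .
\]
Since $F_i$ is $\cF_{\tau_i+n+D}$-measurable, successive conditioning gives
\begin{equation}\label{eq:product}
\EE\prod_{i=1}^mF_i\le e^{-c_1c_2}.
\end{equation}

\emph{Step 3: conclusion.} Let $\rho=\tau_m+n+D$. The sets of indices $(\tau_i',\tau_i'+n]$ and $(\rho,\infty)$ are pairwise disjoint and depend only on $\om$. By Lemma \ref{lem:beta}(i),
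\[
\beta(X^\om;\xi)\le\beta\bigl(X^{T^\rho\om};\,\xi A_\rho\bigr)\prod_{i=1}^mF_i .
\]
By \eqref{eq:overshoot} and $\ell_m\ge\ell_0$, we have $|\xi A_\rho|\ge q^{\eps n}$ unless $V_\rho-V_{\tau_m}>(\gamma+\eps)n$. Conditioning on $\cF_\rho$ and using \eqref{eq:product}, we obtain
\[
\EE\,\beta(X^\om;\xi)\le e^{-c_1c_2}\,b(\eps n)+\PP\bigl(V_{n+D}>(\gamma+\eps)n\bigr).
\]
This holds for all $\xi$ of sufficiently large absolute value, so the right-hand side is an upper bound for $b(\infty)$. Letting $n\to\infty$, we get $b(\infty)\le e^{-c_1c_2}b(\infty)$, and so $b(\infty)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}

Let $f_j(y)=q^j\eta^\om(y+\fp^j)$. Then $f_0\le1$ and $f_j\le qf_{j-1}$, so that
\[
\bE\log^+\frac{f_j(X^\om)}{f_{j-1}(X^\om)}\le\int_{\{f_{j-1}>0\}}\Bigl(\frac{f_j}{f_{j-1}}-1\Bigr)^+f_j\,dy\le q\,\|f_j-f_{j-1}\|_{L^1}.
\]
Lemma \ref{lem:beta}(iii) and Proposition \ref{prop:decay} now give
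\begin{equation}\label{eq:info}
\EE\,\bE\log^+f_N(X^\om)\le q^{d+1}\sum_{j=1}^Nb(j)=o(N).
\end{equation}
It remains to turn this into an almost sure bound valid at all scales.

Fix $0<\eps<\gamma$ so small that $2(L+4)\eps/\gamma<1-s$. Given $n$, call a pair $(\om,y)$ \emph{flat} if
\[
\bP\bigl(Y_n^\om\in y+\fp^{V_n}\bigr)\le q^{-V_n+\eps n}.
\]
This depends only on $\om_1,\ldots,\om_n$ and on $y\bmod\fp^{V_n}$. We claim that $(\om,Y_n^\om)$ is flat with probability tending to $1$ as $n\to\infty$. Indeed, let $N=\lfloor(\gamma-\eps/4)n\rfloor$. With $\PP$-probability tending to $1$,
\[
N+R(T^n\om)\le V_n\le N+\eps n/2 .
\]
For such $\om$, \eqref{eq:selfsim} shows that $X^\om\equiv Y_n^\om$ modulo $\fp^N$. Therefore
\[
\bP\bigl(Y_n^\om\in y+\fp^{V_n}\bigr)\le q^{-N}f_N(y)\le q^{-V_n+\eps n/2}f_N(y),
\]
and $f_N(Y_n^\om)=f_N(X^\om)$. The claim follows from \eqref{eq:info} and Markov's inequality.

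Fix $n$ so large that the probability of not being flat is less than $\eps$, and that $\EE R\le\eps n$ and $2\le q^{\eps n}$. For $i\ge1$, write
\[
W_i=\frac{Y_{in}^\om-Y_{(i-1)n}^\om}{A_{(i-1)n}},\qquad U_i=V_{in},\qquad R_i=R(T^{in}\om),
\]
with $Y_0^\om=0$ and $U_0=0$. Say that the $i$-th block is flat if $(T^{(i-1)n}\om,W_i)$ is flat, and let $\mathcal G_m$ be the event that at most $\eps m$ of the first $m$ blocks are not flat. Under the joint law of labels and digits the blocks are independent and identically distributed. So for $\PP$-almost all $\om$, it holds $\bP$-almost surely that $\mathcal G_m$ occurs for all large $m$.

Fix $\om$ and $z\in K$, and suppose that $X^\om\in z+\fp^{U_m}$. For $i\le m$ we have $U_m\ge U_i-R_i$, so \eqref{eq:selfsim} gives $Y_{in}^\om\in z+\fp^{U_i-R_i}$. Thus, given $W_1,\ldots,W_{i-1}$, the variable $W_i$ must lie in one of $q^{R_i}$ prescribed cosets of $\fp^{U_i-U_{i-1}}$. The conditional probability that it does so and that the block is flat is at most $q^{R_i-(U_i-U_{i-1})+\eps n}$. For blocks that are not flat we use the trivial bound $1\le q^{Ln-(U_i-U_{i-1})}$. Summing over the at most $2^m$ possible sets of such blocks, we get
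\[
\bP\bigl(\mathcal G_m\cap\{X^\om\in z+\fp^{U_m}\}\bigr)\le2^m\,q^{-U_m+R_1+\cdots+R_m+(L+1)\eps nm}.
\]
By the ergodic theorem, for $\PP$-almost all $\om$ and all large $m$ we have $R_1+\cdots+R_m\le2\eps nm$ and $U_m\ge\gamma nm/2$. The right-hand side is then at most $q^{-U_m+(L+4)\eps nm}\le q^{-sU_m}$, uniformly in $z$.

The sequence $U_m$ tends to infinity with bounded increments. It follows that, for each $m_0$, the law of $X^\om$ restricted to the event $\bigcap_{m\ge m_0}\mathcal G_m$ is $s$-Frostman. These measures increase to $\eta^\om$ as $m_0\to\infty$. \qed

\section{Estimates for the Fourier phases}\label{sec:EK}

Let $a=(a_1,\ldots,a_k)\in(K^\times)^k$. For $y\in K$, let $\Phi(y)$ be the largest of the distances from $0$ of the real numbers
\[
\theta(y),\ \theta(a_1y),\ \ldots,\ \theta(a_1^{2D-1}y).
\]
An \emph{$(M,N)$-chain} is a sequence $y_0,\ldots,y_J$ in $K^\times$ such that
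\[
J\le NM^{-1/2},\qquad|y_0|\ge q^N,\qquad|y_J|\le1,
\]
and such that each ratio $y_i/y_{i-1}$ is a product of at most $M$ of the $a_j$. Repeated factors and the empty product are allowed.

\begin{definition}\label{def:regular}
The vector $a$ is \emph{$M$-regular} if there is $\tau>0$ such that, for all large $N$, every $(M,N)$-chain has more than $NM^{-3/2}$ indices $i$ with $\Phi(y_i)\ge\tau$. It is \emph{regular} if $a_1\ne1$, $a_1$ generates $K$, and $a$ is $M$-regular for infinitely many $M\in\N$.
\end{definition}

No weights or translations enter this definition. For fixed $M,N,\tau$, the existence of a chain with at most $NM^{-3/2}$ such indices is an open condition on $a$, because $\theta$ is locally constant. Hence the regular vectors form a Borel set.

\begin{proposition}\label{prop:EK}
Let $c_j\in K^\times$ and $m_j\in\Z$ for $1\le j\le k$, with $m_1\ne0$, and put $a_j(\lambda)=c_j\lambda^{m_j}$. The set of $\lambda\in K^\times$ such that $a_1(\lambda)$ generates $K$ but $a(\lambda)$ is not regular has zero Hausdorff dimension.
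\end{proposition}

We begin by showing that $2D$ consecutive phases determine both the frequency and the ratio.

\begin{lemma}\label{lem:phases}
Suppose that $x_0$ generates $K$. There are a neighborhood $U$ of $x_0$ and a constant $C$ such that the following holds. If $x,x'\in U$ and $y,y'\in K$ satisfy $\theta(x^sy)=\theta((x')^sy')$ for all $0\le s<2D$, then
\[
|y-y'|\le C\qquad\text{and}\qquad|y|\,|x-x'|\le C .
\]
\end{lemma}

\begin{proof}
Let $h_s(x,x')=\sum_{i=0}^{s-1}x^i(x')^{s-1-i}$, and define a $\Q_p$-linear map $F_{x,x'}:K^2\to\Q_p^{2D}$ by
\[
F_{x,x'}(u,w)=\Bigl(\tr\bigl((x')^su+h_s(x,x')w\bigr)\Bigr)_{0\le s<2D}.
\]
Since $(x')^sy'-x^sy=(x')^s(y'-y)+h_s(x,x')\,y(x'-x)$, the hypothesis says that $F_{x,x'}$ sends $(y'-y,\,y(x'-x))$ into $\Z_p^{2D}$. By continuity, it is enough to prove that $F_{x_0,x_0}$ is invertible or, equivalently, injective.

If $F_{x_0,x_0}(u,w)=0$, then $\tr(P(x_0)u+P'(x_0)w)=0$ for every polynomial $P$ over $\Q_p$ of degree less than $2D$. Take $P=P_0Q$, where $P_0$ is the minimal polynomial of $x_0$ and $\deg Q<D$. We get $\tr(Q(x_0)P_0'(x_0)w)=0$. Here $Q(x_0)$ ranges over all of $K$ and $P_0'(x_0)\ne0$, so $w=0$. Then $\tr(P(x_0)u)=0$ for all $P$ as above, and so $u=0$.
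\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EK}]
Only finitely many $\lambda$ satisfy $a_1(\lambda)=1$. Fix $\lambda_0$ such that $a_1(\lambda_0)$ generates $K$. As $a_1'(\lambda_0)\ne0$, there is a ball $\Lambda\ni\lambda_0$ on which $|\lambda|$ is constant, $a_1$ is bi-Lipschitz, and $a_1$ takes values in the neighborhood from Lemma \ref{lem:phases}. Countably many such balls cover all the parameters under consideration, so we may work in $\Lambda$. Constants below depend on $\Lambda$ and on the $c_j,m_j$, but not on $M$ or $N$.

Write $\Theta(\lambda,y)=(\theta(a_1(\lambda)^sy))_{0\le s<2D}$. By Lemma \ref{lem:phases}, for $\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{eq:determine}
\Theta(\lambda,y)=\Theta(\lambda',y')\quad\Longrightarrow\quad|y-y'|\le C,\quad|y|\,|\lambda-\lambda'|\le C .
\end{equation}

Fix $M\ge2$. Let $\rho(\lambda)$ be a product of at most $M$ of the functions $a_j(\lambda)$, let $0\le s<2D$, and put $\varrho=a_1^s/\rho$. This is a monomial with $|\varrho|\le C_1^M$ on $\Lambda$. The ultrametric inequality gives $|z^m-1|\le|z-1|$ whenever $|z|=1$ and $m\in\Z$, and so $|\varrho(\lambda)-\varrho(\lambda')|\le C_1^M|\lambda-\lambda'|/|\lambda_0|$. If $\Theta(\lambda,y)=\Theta(\lambda',y')$, it follows from \eqref{eq:determine} that
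\[
|\varrho(\lambda)y-\varrho(\lambda')y'|\le\max\bigl(|y|\,|\varrho(\lambda)-\varrho(\lambda')|,\ |\varrho(\lambda')|\,|y-y'|\bigr)\le C_2^M .
\]
Applying $\tr$, we find an integer $B\ge1$ such that
\[
\Theta\bigl(\lambda,y/\rho(\lambda)\bigr)-\Theta\bigl(\lambda',y'/\rho(\lambda')\bigr)\in p^{-BM}\Z^{2D}.
\]
Put $\tau=p^{-BM}/2$. We have shown the following.
\begin{itemize}
\item[($*$)] Given $\rho$ and the vector $\Theta(\lambda,y)$, there are at most $p^{2DBM}$ possibilities for $\Theta(\lambda,y/\rho(\lambda))$, independently of $\lambda\in\Lambda$ and $y$. At most one of them has all its coordinates in $(-\tau,\tau)$.
\end{itemize}

Let $\Lambda_N$ be the set of $\lambda\in\Lambda$ for which $a(\lambda)$ admits an $(M,N)$-chain having at most $NM^{-3/2}$ indices with $\Phi(y_i)\ge\tau$. For such a chain, record its length $J$, the monomials $\rho_i$ with $y_i=\rho_i(\lambda)y_{i-1}$, the set of indices with $\Phi(y_i)\ge\tau$, and all the vectors $\Theta(\lambda,y_i)$.

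There are at most $(M+1)^k$ choices for each $\rho_i$ and $2^{J+1}$ choices for the set of indices. Since $|y_J|\le1$, there are $O(1)$ choices for $\Theta(\lambda,y_J)$. The other vectors are counted in decreasing order of $i$, by means of ($*$). For large $N$, the number of records is therefore at most
\[
O(N)\,\bigl(2(M+1)^k\bigr)^{NM^{-1/2}}p^{2DBM\cdot NM^{-3/2}}\le q^{C_3NM^{-1/2}\log M}.
\]
By \eqref{eq:determine} applied to $y_0$, parameters with the same record are within distance $Cq^{-N}$ of each other.

If $a(\lambda)$ is not $M$-regular, then $\lambda\in\Lambda_N$ for infinitely many $N$. The set of such $\lambda\in\Lambda$ thus has Hausdorff dimension at most $C_3M^{-1/2}\log M$. This tends to $0$ as $M\to\infty$. Consequently, the set of $\lambda\in\Lambda$ for which $M$-regularity fails for all large $M$ is a countable union of sets of dimension zero.
\end{proof}

\section{Absolute continuity of stationary measures}\label{sec:ac}

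\subsection{Regular multipliers}

All the results stated in \S1.1 will be deduced from the next criterion.

\begin{theorem}\label{thm:criterion}
Suppose that $(a_1,\ldots,a_k)$ is regular. Then $\nu$ is absolutely continuous for all translations and weights such that $h>\chi>0$.
\end{theorem}

Fix such data. Since $a_1\ne1$, the map $g_1$ has a fixed point. If all the maps fixed it, they would commute and $h$ would vanish. So some $g_j$ moves it. Conjugating by an affine map changes neither the multipliers, nor $h$, nor the conclusion, and we may therefore assume that
\begin{equation}\label{eq:normal}
b_1=0,\qquad(a_1-1)b_j=1 .
\end{equation}

For each field $F$ with $\Q_p\subset F\subsetneq K$, the set $\{r\in\Z:a_1^r\in F\}$ is a proper subgroup of $\Z$. Hence $a_1^r$ generates $K$ for all large primes $r$. Fix such a prime $r>2D$, large enough that
\begin{equation}\label{eq:r}
r(h-\chi)>\log\bigl((r+1)^k+1\bigr)+\log(2D+1).
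\end{equation}

We partition the words in $\{1,\ldots,k\}^r$ into classes. The special class, denoted by $\star$, consists of the words
\[
1^s\,j\,1^{r-1-s},\qquad0\le s\le2D .
\]
The remaining words are grouped according to the number of occurrences of each letter. Let $I$ be the set of classes, so that $\#I\le(r+1)^k+1$. For words $u$ in a given class $\iota$, the maps $g_u=g_{u_1}\circ\cdots\circ g_{u_r}$ share a multiplier $\alpha_\iota$, and the weights $w_{u_1}\cdots w_{u_r}$ are all equal. Give $\iota$ the total weight of its words, and let $\sigma_\iota$ be the law of $g_u(0)$ for $u$ uniform in $\iota$.

This defines a model $\Sigma$ with $\chi(\Sigma)=r\chi$. A random word can be chosen by first picking its class and then a uniform member of that class, so
\begin{equation}\label{eq:disint}
\nu=\int\eta^\om\,d\PP(\om).
\end{equation}
Let $\Sigma_1$ be the model obtained by replacing $\sigma_\star$ with $\delta_0$, and let $\Sigma_2$ be obtained by replacing all the other $\sigma_\iota$ with $\delta_0$. Their random measures satisfy
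\begin{equation}\label{eq:conv}
\eta^\om=\eta_1^\om*\eta_2^\om .
\end{equation}

\begin{lemma}\label{lem:first}
The model $\Sigma_1$ satisfies the hypotheses of Theorem \ref{thm:dim}.
\end{lemma}

\begin{proof}
The class of the word $1^r$ has multiplier $a_1^r$, which generates $K$. The composition of the first $rn$ random maps is determined by $\om_1,\ldots,\om_n$, by the partial sum $Y_n^\om$ of the model $\Sigma_1$, and by the values of $s$ in the special blocks. Hence
\[
H(\mu^{*rn})\le n\log\#I+\EE H(Y_n^\om)+n\log(2D+1).
\]
Divide by $n$ and let $n\to\infty$. By \eqref{eq:r}, we get $h(\Sigma_1)>r\chi=\chi(\Sigma_1)$.
\end{proof}

\begin{lemma}\label{lem:second}
There is $\delta>0$ such that, for $\PP$-almost all $\om$, we have $|\widehat{\eta_2^\om}(\xi)|\le|\xi|^{-\delta}$ whenever $|\xi|$ is large enough.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $\sigma_\star$ is the law of $a_1^sb_j$ for $s$ uniform in $\{0,\ldots,2D\}$, and $a_1^{s+1}b_j-a_1^sb_j=a_1^s$. Combining two consecutive terms in the Fourier transform, we find that
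\begin{equation}\label{eq:special}
|\widehat{\sigma_\star}(y)|\le\frac{2D-1+2\cos(\pi\Phi(y))}{2D+1}.
\end{equation}
Also,
\begin{equation}\label{eq:fourier}
\widehat{\eta_2^\om}(\xi)=\prod_{n:\ \om_n=\star}\widehat{\sigma_\star}(\xi A_{n-1}).
\end{equation}

Choose $M$ such that $(a_1,\ldots,a_k)$ is $M$-regular, with threshold $\tau$, and so large that $m=\lfloor M/(2r)\rfloor$ is positive and satisfies
\begin{equation}\label{eq:M}
\frac2{\gamma m}<M^{-1/2},\qquad\bigl(1-\PP(\om_1=\star)\bigr)^m<\tfrac14M^{-3/2}.
\end{equation}
Divide $\N$ into the windows $((i-1)m,im]$, $i\ge1$. Let $n_i$ be the first index in the $i$-th window with $\om_{n_i}=\star$. If there is none, put $n_i=im$ and call the window empty.

Let $|\xi|=q^N$ and $J=\lceil2N/(\gamma m)\rceil+1$. Define $y_0=\xi$ and $y_i=\xi A_{n_i-1}$ for $1\le i\le J$. Each ratio $y_i/y_{i-1}$ is a product of at most $2mr\le M$ multipliers. For $\PP$-almost all $\om$, the following hold once $N$ is large enough in terms of $\om$.
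\begin{itemize}
\item $J\le NM^{-1/2}$, by \eqref{eq:M}.
\item $|y_J|\le1$, because $n_J-1\ge2N/\gamma$ and $V_n/n\to\gamma$.
\item At most $\frac13NM^{-3/2}$ of the first $J$ windows are empty, by \eqref{eq:M} and the law of large numbers.
\end{itemize}
In particular, $y_0,\ldots,y_J$ is an $(M,N)$-chain. By $M$-regularity, for large $N$ at least $\frac12NM^{-3/2}$ indices $i\ge1$ satisfy both $\Phi(y_i)\ge\tau$ and $\om_{n_i}=\star$. By \eqref{eq:special}, each of them contributes to \eqref{eq:fourier} a factor of modulus at most $1-c$, where $c=c(D,\tau)>0$. All other factors have modulus at most $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We argue as in \cite{Shmerkin}. Take $0<\eps<\min(1,2\delta)$. If $\eta$ is a $(1-\eps)$-Frostman measure, then
\[
\int_{|\xi|\le q^N}|\widehat\eta(\xi)|^2\,d\xi=q^N(\eta\times\eta)\{(y,y'):y-y'\in\fp^N\}=O(q^{\eps N}).
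\]
If $\om$ satisfies the conclusion of Lemma \ref{lem:second}, summing over the spheres $|\xi|=q^N$ shows that $\eta*\eta_2^\om$ has a square integrable Fourier transform. It is therefore absolutely continuous.

By Lemma \ref{lem:first} and Theorem \ref{thm:dim}, for $\PP$-almost all $\om$ the measure $\eta_1^\om$ is an increasing limit of such measures $\eta$. So \eqref{eq:conv} shows that $\eta^\om$ vanishes on all Haar null sets, and by \eqref{eq:disint} the same is true of $\nu$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the union of the exceptional sets in Proposition \ref{prop:EK}, taken over all $k$ and all choices of $c_j\in G$ and $m_j\in\Z$ with $m_1\ne0$. The union is countable, so $E$ has dimension zero.

Let $\lambda$ and $\mu$ be as in the statement, and suppose that $h>\chi$. Passing to a convolution power of $\mu$ leaves $\nu$ unchanged and multiplies $h$ and $\chi$ by the same number. We may thus assume that $a_1$ itself lies outside $G$ and generates $K$. Write $a_j=c_j\lambda^{m_j}$ with $c_j\in G$. Then $m_1\ne0$ and, since $\lambda\notin E$, the vector of multipliers is regular. Theorem \ref{thm:criterion} applies.

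Now suppose that $h<\chi$, and let $0<\eps<(\chi-h)/2$. Let $\mathcal A_n$ be the set of maps $g$ with $\mu^{*n}(\{g\})\ge e^{-(h+\eps)n}$ whose multiplier has absolute value at most $e^{-(\chi-\eps)n}$. The Shannon theorem for random walks \cite[Theorem 2.1]{KV} says that $-\frac1n\log\mu^{*n}(\{g_{i_1}\circ\cdots\circ g_{i_n}\})\to h$ almost surely. Together with the law of large numbers, it gives $\mu^{*n}(\mathcal A_n)\to1$. For any ball $B$, the set $\bigcup_{g\in\mathcal A_n}gB$ has $\nu$-measure at least $\mu^{*n}(\mathcal A_n)\nu(B)$, while its Haar measure is $O_B(e^{(h-\chi+2\eps)n})$. As $\nu(B)$ can be made arbitrarily close to $1$, the measure $\nu$ is singular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BHO}]
The extension $K/\Q_p$ is totally ramified, so every uniformizer generates $K$. Since $\mu$ generates $\Gamma_\varpi$ as a semigroup, $\varpi$ is a product of multipliers. Apply Theorem \ref{thm:main} with $G=\{1\}$ and $\lambda=\varpi$.
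\end{proof}

We can now justify the illustration given after Corollary \ref{cor:BHO}. If $\bar m$ is the mean exponent, then $\chi=\bar m\log p$. Let $V$ be the total exponent after $n$ steps. For each integer $0\le\ell<V$ there is a first step that takes the accumulated exponent from $\ell$ to $\ell+1$. Condition on all the exponents, and on the translations at all other steps. Up to a known term, the translation part of the product is $\sum_{0\le\ell<V}B_\ell\varpi^\ell$, where the $B_\ell$ are independent integers with law $\kappa$. This sum determines the $B_\ell$, because $\varpi$ is transcendental. Hence $h\ge\bar mH(\kappa)$, which exceeds $\chi$ if $H(\kappa)>\log p$.

\begin{proof}[Proof of Corollary \ref{cor:ae}]
Let $\mathcal N$ be the Borel set of vectors that are not regular. Fix $a_2,\ldots,a_k$ and apply Proposition \ref{prop:EK} with $a_1(\lambda)=\lambda$ and the other coordinates constant. The corresponding section of $\mathcal N$ is contained in the union of a set of dimension zero and finitely many proper subfields, so it is null. Fubini's theorem and Theorem \ref{thm:criterion} finish the proof.
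\end{proof}

\subsection{The exceptional set is not empty}\label{subsec:example}

We adapt the category argument of \cite{SimonVago} to show that $\lambda=p$ is exceptional for $K=\Q_p$ and $G=\{1\}$. Choose a probability vector $\kappa$ on $\{0,\ldots,p-1\}$ with positive entries such that $\kappa_0>\frac12$ and $H(\kappa)>\frac12\log p$. For $t\in\Z_p$, let $\nu_t$ be the stationary measure of the maps $y\mapsto py+i+tj$, with weights $\kappa_i\kappa_j$. If $t\notin\Q$, different words give different maps, so $h=2H(\kappa)>\log p=\chi$.

Take $\tr$ to be the identity, and write $\varphi(x)=\sum_l\kappa_le^{2\pi ilx}$. This function has no real zeros. If $t$ is a positive integer, then
\[
\widehat{\nu_t}(p^{-N})=\prod_{n=1}^N\varphi(p^{-n})\,\varphi(tp^{-n})
\]
has a non-zero limit, so $\nu_t$ is not absolutely continuous. Its singular part is again stationary, and by uniqueness $\nu_t$ is singular.

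Finally, $\nu_t$ is singular if and only if for each $n$ there is a compact open set $U$ of Haar measure less than $1/n$ with $\nu_t(U)>1-1/n$. For fixed $U$, the mass $\nu_t(U)$ is continuous in $t$. So the singular parameters form a $G_\delta$ subset of $\Z_p$, which is dense because it contains the positive integers. By Baire's theorem it contains some $t\notin\Q$.

\end{document}
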